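\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumerate}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbf H}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The iterated-logarithm threshold]{The iterated-logarithm threshold for
singularities of Legendrian mean curvature flow in Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider closed Legendrian mean curvature flows in compact Sasakian manifolds, with a
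real Legendrian angle satisfying the usual evolution equation. If the second fundamental
form $B$ becomes unbounded at a finite time $T$, we prove that
\[
\limsup_{t\to T}\frac{(T-t)\max|B|^2}{\log\log\frac1{T-t}}\ge1 .
\]
Equality occurs in every dimension. In particular there are no Type~I singularities,
however many sheets meet. The same inequality holds for closed zero-Maslov Lagrangian
flows. Without any curvature hypothesis, we also show that at most times the angle and
the normalised Reeb height are uniformly close to a fixed finite set, up to the distance
$(2-o(1))\big((T-t)\log\log\frac1{T-t}\big)^{1/2}$ from a given point. The factor $2$ is
optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}
Huisken's monotonicity formula \cite{Hu} attaches self-similar limits to a singular point
of a mean curvature flow. The compactness argument that produces them does not say how
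far from the point they describe the flow. We study this question for the Legendrian mean
curvature flow, and we determine the slowest rate at which its curvature can blow up.

Let $(M^{2n+1},\eta,\xi,\Phi,g)$ be a compact Sasakian manifold and $\Sigma$ a closed
$n$-manifold. Throughout, $F\colon\Sigma\times[0,T)\to M$, with $T<\infty$, is a smooth
family of Legendrian immersions carrying a real function $\theta$, the Legendrian angle,
such that
\begin{equation}\label{eq:flow}
H=\Phi\nabla\theta,\qquad \partial_tF=H-2\theta\xi,\qquad
(\partial_t-\Delta)\theta=(K+2)\theta
\end{equation}
for a constant $K$. These are the hypotheses (S) and (F) of Chang, Qiu and Zhang
\cite{CQZ1}. Up to a Reeb rotation, they hold for the flow of Smoczyk \cite{Sm1} when $M$
is $\eta$-Einstein and the mean curvature form is exact.

In \cite{CQZ1} a Gaussian density weighted in the Reeb direction is shown to be almost
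monotone. As a result, each weak tangent flow at $(p,T)$ consists of Lagrangian cones
lifted to finitely many heights, with angles $\bar\theta_1,\dots,\bar\theta_N$ that do
not depend on the sequence of scales. Under a Type~I bound, in the $\eta$-Einstein case,
the tangent flows are unions of planes. Two sequels go further. In \cite{CQZ2} a local
regularity theorem shows that the density at a Type~I curvature singularity, again in the
$\eta$-Einstein case, is an integer at least two. In \cite{CQZ3} the curvature is shown
to stay bounded when a tangent flow is a pair of transverse multiplicity-one planes with
distinct angles. It is also proved there that, on bounded regions of the rescaled flow,
each component is uniformly near one height and its angle concentrates in measure.

These results concern distances $O(\sqrt{T-t})$ from $p$, and they leave room for Type~I
singularities at which several sheets meet. We work on a larger scale. For $t$ near $T$
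put
\[
\tau=T-t,\qquad s=\log\frac1\tau,\qquad L=\log s=\log\log\frac1\tau .
\]
The dissipation in the monotonicity formulae is integrable in $s$, so at most times it is
smaller than $1/s$. The Gaussian weight at the distance $r$ is $e^{-r^2/4\tau}$. One can
therefore hope for control up to $r=2\sqrt{\tau L}$. We prove that this is the correct
threshold.

\subsection{Main results}
Fix an isometric embedding $M\subset\R^m$. For $p\in M$ let
$\bar\theta_1,\dots,\bar\theta_N$ be the angles of the tangent flows at $(p,T)$. We
define the \emph{normalised height}, the \emph{deviation} and the \emph{boxes} by
\begin{gather*}
y=\frac{\langle F-p,\xi_p\rangle}{2\tau},\qquad
\fd=\min_j\big(|\theta-\bar\theta_j|+|y-\bar\theta_j|\big),\\
P_t(r,Y)=\{x\in\Sigma:\ |F_t(x)-p|^2\le4\tau r,\ |y(x,t)|\le Y\}.
\end{gather*}
To leading order, $y$ is $z/4\tau$ in the contact normal coordinates of \cite{CQZ1}. We
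set $\fd=\infty$ if $N=0$, and $\sup\emptyset=0$. The first theorem makes no assumption
on the curvature.

\begin{mainthm}[Uniform concentration]\label{thm:A}
Let $p\in M$.
\begin{enumerate}[(i)]
\item For every $Z>0$, $\sup_{P_t(Z,Z)}\fd(\cdot,t)\to0$ as $t\to T$.
\item There is a set $E$ of times with $\int_EdL<\infty$ such that, for every $Z>0$,
\[
\sup_{P_t(L-(2n+8)\log L,\ ZL)}\fd(\cdot,t)\longrightarrow0
\qquad\text{as }t\to T,\ t\notin E .
\]
\end{enumerate}
\end{mainthm}

Since $dL=ds/s$, the set $E$ has density zero in the variable $s$. On a connected subset
of either box, the height and the angle are thus uniformly close to a single
$\bar\theta_j$. As an application, if $\limsup\tau\max|H|^2/L<1$, then $\theta$ has a
uniform modulus of continuity along the sheets up to the time $T$
(Corollary~\ref{cor:angle}).

The second theorem turns a Type~I bound into a bound for the curvature itself. By the
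\emph{data} we mean $M$, $K$, and upper bounds for $T$, for $\sup|\theta|$, and for the
area and the curvature of $F_0$.

\begin{mainthm}[Curvature bound]\label{thm:B}
There is a constant $C$, depending only on the data, with the following property. Let
$0<t_*\le T$, $h\ge0$ and $b\ge1$, and suppose that
\[
(t_*-t)|H|^2\le h,\qquad (t_*-t)|B|^2\le b\qquad\text{on }\Sigma\times[0,t_*).
\]
Then $|B|\le\exp\big(C\,e^{\min\{h,b\}}\,b^{(n+2)/2}\big)$ on $\Sigma\times[0,t_*)$.
\end{mainthm}

One can always take $h=nb$. Hence a flow with a Type~I bound extends smoothly to
$\Sigma\times[0,T]$. To state the resulting rate, put
\[
h(t)=\max_{\Sigma\times[0,t]}\tau|H|^2,\qquad b(t)=\max_{\Sigma\times[0,t]}\tau|B|^2 .
\]

\begin{mainthm}[Blow-up rate]\label{thm:C}
If $B$ is unbounded on $\Sigma\times[0,T)$, then for all $t$ near $T$
\begin{equation}\label{eq:rate}
\min\{h(t),b(t)\}+\tfrac{n+2}2\log b(t)\ge L-C .
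\end{equation}
In particular $b(t)\ge L-\frac{n+2}2\log L-C$, and
\[
\limsup_{t\to T}\frac{(T-t)\max_\Sigma|B|^2}{\log\log\frac1{T-t}}\ge1 .
\]
If moreover $h(t)$ is bounded, then $b(t)\ge c\,(\log\frac1\tau)^{2/(n+2)}$ for some
$c>0$.
\end{mainthm}

Finally, Legendrian curves show that the leading constants cannot be improved.

\begin{mainthm}[Optimality]\label{thm:D}
For every $n\ge1$ there are a compact $\eta$-Einstein Sasakian manifold $M^{2n+1}$ and a
solution of \eqref{eq:flow} on the $n$-torus with the following properties.
\begin{enumerate}[(a)]
\item $|H|=|B|$, $b(t)/L\to1$, and $\limsup_{t\to T}\tau\max_\Sigma|B|^2/L=1$.
\item There are $p\in M$ and $Z>0$ such that, for every $\eps>0$,
\[
\liminf_{t\to T}\ \sup_{P_t((1+\eps)L,\,ZL)}\fd(\cdot,t)>0 .
\]
\end{enumerate}
\end{mainthm}

By (a), the factor $e^{\min\{h,b\}}$ in Theorem~\ref{thm:B} cannot be replaced by
$e^{\gamma\min\{h,b\}}$ with $\gamma<1$. We do not claim that the lower-order constants
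$2n+8$ and $\frac{n+2}2$ are optimal, and we do not know whether the set $E$ is needed.

\subsection{Relation to the Lagrangian theory}
Type~I singularities were excluded for almost calibrated Lagrangians by Wang \cite{Wa}
and Chen--Li \cite{CL}, and in the zero-Maslov case by Neves \cite{Ne1,Ne2}. These
results give no rate. Theorems~\ref{thm:B} and~\ref{thm:C} hold for closed zero-Maslov
Lagrangian flows too (Remark~\ref{rem:lag}), and to our knowledge they are new there.
Rates are known for particular singularities: see Stolarski--Su \cite{SS} and
Lotay--Oliveira \cite{LO}.

The rate $(L/\tau)^{1/2}$ was discovered by Angenent and Vel\'azquez \cite{AV} for
collapsing loops of symmetric locally convex plane curves. Those curves have nonzero
rotation number, so they do not give closed solutions of \eqref{eq:flow}. We use instead
the figure-eight, whose Legendrian lift was studied by Drugan, He and Warren \cite{DHW}.
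We obtain its rate from the shape theorem of Coiculescu and Schwartz \cite{CS} and a
barrier argument. The barrier, and the radius $2\sqrt{\tau L}$, are of the kind found in
Petrovsky's boundary regularity test for the heat equation \cite{Pe}.

The use of $\theta^2$ as a weight is due to Neves \cite[Lemma~5.4]{Ne1}. Selecting one
good scale among many is familiar from quantitative stratification \cite{CHN}, and
Theorem~\ref{thm:B} resembles in form Tao's bound for critically bounded Navier--Stokes
solutions \cite{Ta}. From White we take the treatment of the ambient curvature as a
forcing term and the concluding blow-up \cite{Wh2}, as well as the idea of studying the
topology of a space-time region relative to its initial slice \cite{Wh1}.

The constant $1$ in all dimensions comes from the following observation. Two sheets in a
ball can only join at a critical point of the distance of index one. Such a point moves
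inwards with speed at most about $|B|$, even where $|H|>|B|$.

\subsection{Relation to the contact blow-up analysis}
Weighting the Gaussian by the angle-corrected height is the idea of \cite{CQZ1}; the
corrected height is the contact form of a quantity in \cite[Section~6]{Ne1}.
Proposition~\ref{prop:mono} is a version of \cite[Theorem~A(i)]{CQZ1} without charts or
cut-offs. It has a larger error but admits slowly decaying weights, which we need.

Theorem~\ref{thm:A} takes the set of angles from \cite[Theorem~B]{CQZ1}. Part (i)
replaces the convergence in measure in \cite[Theorem~D(b)]{CQZ1} and
\cite[Theorem~3.28]{CQZ3} by uniform convergence, and part (ii) extends it to the optimal
radius. Theorems~\ref{thm:B} and~\ref{thm:C} use no result of these papers. They show
that the planes in \cite[Theorem~C]{CQZ1} are tangent planes of a smooth immersion $F_T$,
and that the Type~I singularities of density at least two in \cite{CQZ2} do not exist.

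\subsection{Organisation}
Section~\ref{sec:setting} collects the facts we quote, and Section~\ref{sec:mono} the
monotonicity formulae. Theorem~\ref{thm:A} is proved in Section~\ref{sec:conc},
Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:rate}, and Theorem~\ref{thm:D}
in Section~\ref{sec:curves}.

\section{Conventions, hypotheses and local geometry}\label{sec:setting}

\subsection{The flow in Euclidean space}
Our signs are fixed by $d\eta(U,W)=2g(U,\Phi W)$ and $\overline\nabla_U\xi=-\Phi U$. We
write $\Box=\partial_t-\Delta$, and $\mu_t$ for the induced measure on $\Sigma$, which we
often omit from integrals. The maximum principle gives $C_\theta:=\sup|\theta|<\infty$.
Unless stated otherwise, $C$ and $c$ are positive constants depending only on the data.

Let $\II$ be the second fundamental form of $M\subset\R^m$. As a map into $\R^m$, the
flow has second fundamental form, mean curvature and velocity
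\[
A=B+\II|_{T\Sigma},\qquad \bH=H+\tr_\Sigma\II,\qquad V=H-2\theta\xi .
\]
All three are normal to $\Sigma$, and $\perp$ denotes the normal component in $\R^m$. We
have
\begin{equation}\label{eq:forcing}
\Box F=V-\bH,\qquad |A-B|+|\bH-H|+|V-H|\le C .
\end{equation}

\subsection{Standard curvature estimates}

\begin{lemma}\label{lem:standard}
\leavevmode
\begin{enumerate}[(a)]
\item $|B|\le C$ for $t\le c$. If $B$ is unbounded on $\Sigma\times[0,T)$, then
$1+\max_\Sigma|B|^2\ge c/(T-t)$.
\item If $Q\ge1$ and $|B|\le Q$ on $\Sigma\times[t-2Q^{-2},t]$, then on
$\Sigma\times[t-Q^{-2},t]$ the $k$-th covariant derivatives of $B$, $A$ and $V$ are
bounded by $C_kQ^{k+1}$. In particular, if $B$ is bounded, then $F$ extends smoothly to
$\Sigma\times[0,T]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The form $B$ is horizontal, since $\langle B(U,W),\xi\rangle=\langle W,\Phi U\rangle=0$.
Let $\pi$ be the Riemannian submersion of a Reeb flow box onto its leaf space. By
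O'Neill's formula, $\pi\circ F$ is a mean curvature flow with the same induced metric and
with second fundamental form $\pi_*B$. The curvature of the leaf spaces and its
derivatives are bounded, because $M$ is compact.

The usual evolution inequalities for $|\nabla^kB|^2$ (see \cite{Sm2}) are pointwise, so
they hold on all of $\Sigma$. The first is $\Box|B|^2\le C(1+|B|^2)^2$, which gives (a)
by the maximum principle. The others give the bounds for $B$ in (b) in the usual way. The
bounds for $A$ and $V$ follow from their definitions and $\nabla\theta=-\Phi H$.
\end{proof}

\subsection{The angles of the tangent flows}\label{subsec:input}
For Theorem~\ref{thm:A} we use the following part of \cite[Lemmas~2.3 and~2.5,
Theorem~B]{CQZ1}. Each $p\in M$ is the origin of coordinates $(w,z)\in\C^n\times\R$ such
that, at $p$, $\eta=\frac12dz$ and the Hessian of $z$ vanishes on $\ker\eta$. There is a
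finite, possibly empty, set
$\{\bar\theta_1,\dots,\bar\theta_N\}\subset[-C_\theta,C_\theta]$, depending only on $F$
and $p$, with the following property. Every sequence of times tending to $T$ has a
subsequence along which the images of $\tau^{-n/2}\mu_t$ under
$(\tau^{-1/2}w,\tau^{-1}z)\circ F_t$ converge to a Radon measure carried by
$\bigcup_j\{z=4\bar\theta_j\}$.

\section{Height-localised almost monotonicity}\label{sec:mono}

In this section the centre $(q,t_*)\in\R^m\times(0,\infty)$ is arbitrary, and
$\tau=t_*-t>0$. Put
\[
X=F-q,\qquad \rho=\rho_{q,t_*}=(4\pi\tau)^{-n/2}e^{-|X|^2/4\tau},\qquad
S=\frac{X^\perp}{2\tau}+\frac{V+\bH}2 .
\]

\subsection{The Gaussian kernel}
We have $\partial_td\mu_t=-\langle\bH,V\rangle d\mu_t$, and Huisken's computation gives
\[
\big(\partial_t+\Delta-\langle\bH,V\rangle\big)\rho
=-\Big\langle\frac{X^\perp}{2\tau}+V,\ \frac{X^\perp}{2\tau}+\bH\Big\rangle\rho .
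\]
Hence, for every $C^2$ function $\varphi$,
\begin{equation}\label{eq:huisken}
\frac d{dt}\int\varphi\rho
=\int\Big(\Box\varphi-\varphi|S|^2+\tfrac14\varphi|V-\bH|^2\Big)\rho .
\end{equation}

\begin{lemma}\label{lem:gauss}
The following hold with constants independent of the centre.
\begin{enumerate}[(a)]
\item $\tau^{-n/2}\int e^{-|X|^2/16\tau}\le C$. In particular
$\int(|X|^2/\tau)^k\rho\le C_k$ for $k\ge0$.
\item $\displaystyle\int_0^{\min\{t_*,T\}}\!\!\int
\Big(|S|^2+|H|^2+\frac{|X^\perp|^2}{\tau^2}\Big)\rho\,d\mu_t\,dt\le C$.
\item If $\varphi\ge0$, $0\le t_0<t_*<T$ and $q=F(x,t_*)$, then
\[
\varphi(x,t_*)\le C\int\varphi\rho\,d\mu_{t_0}
+C\int_{t_0}^{t_*}\!\!\int(\Box\varphi)_+\rho\,d\mu_t\,dt .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:forcing} and \eqref{eq:huisken}, $e^{-Ct}\int\rho$ is non-increasing. The
area ratios of $F_0$ are bounded in terms of the data \cite[\S17]{Si}. So
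$\int\rho\le C$ for every centre, and the centre $(q,t+4\tau)$ gives (a).

For (b), integrate \eqref{eq:huisken} with $\varphi=1$ and with $\varphi=\theta^2$, using
$\Box\theta^2=2(K+2)\theta^2-2|H|^2$. This bounds the first two terms. The third follows
from $|X^\perp|/2\tau\le|S|+|H|+C$.

For (c), integrate \eqref{eq:huisken} with the factor $e^{-Ct}$. As $t\to t_*$, the
integral $\int\varphi\rho$ tends to the sum of $\varphi(\cdot,t_*)$ over
$F_{t_*}^{-1}(q)$.
\end{proof}

\subsection{The height weight}
Now let $q\in M$ and $t_*\le T$, and put $y=\langle X,\xi_q\rangle/2\tau$ and
$v=y-\theta$.

\begin{lemma}\label{lem:height}
On all of $\Sigma$,
\begin{gather*}
\tau\Box y=v+O(|X|),\qquad \tau\Box v=v+O(|X|+\tau),\\
|\nabla y|\le\frac{|X^\perp|+C|X|^2}{2\tau},\qquad
|\nabla v|\le|S|+\frac{C|X|^2}\tau .
\end{gather*}
\end{lemma}
\begin{proof}
Let $W$ be the projection of $X$ onto $T_FM$. Taylor expansion of $\xi\colon M\to\R^m$ at
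the point $F$ gives $\xi_q=\xi_F-D_W\xi+O(|X|^2)$. Since $\II$ is normal to $M$,
\eqref{eq:forcing} yields $\Box\langle X,\xi_q\rangle=-2\theta+O(|X|)$. The first line
follows.

For a unit vector $U$ tangent to $\Sigma$ we have $\langle\xi_F,U\rangle=0$ and
$\langle D_W\xi,U\rangle=-\langle\Phi W,U\rangle=\langle X,\Phi U\rangle$. As $\Phi U$ is
normal to $\Sigma$,
\[
\langle\nabla y,U\rangle=-\frac{\langle X^\perp,\Phi U\rangle}{2\tau}
+O\Big(\frac{|X|^2}\tau\Big).
\]
Moreover $\langle\nabla\theta,U\rangle=\langle H,\Phi U\rangle
=\frac12\langle V+\bH,\Phi U\rangle$. Thus
$\langle\nabla v,U\rangle=-\langle S,\Phi U\rangle+O(|X|^2/\tau)$.
\end{proof}

\begin{proposition}\label{prop:mono}
Let $\chi\ge0$ have finite $C^2(\R)$ norm, with $v\chi'(v)\le0$ and $\chi+\chi''\ge0$.
For $0\le t_1<t_2<t_*$,
\[
\int\chi(v)\rho\,d\mu_{t_2}+\int_{t_1}^{t_2}\!\!\int
\Big(\frac{|v\chi'|}\tau+(\chi+\chi'')|\nabla v|^2\Big)\rho
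\le\int\chi(v)\rho\,d\mu_{t_1}+C\|\chi\|_{C^2}\sqrt{t_*-t_1}.
\]
\end{proposition}
\begin{proof}
Insert $\Box\chi(v)=\chi'\Box v-\chi''|\nabla v|^2$ in \eqref{eq:huisken}, and use
Lemma~\ref{lem:height} to replace $-\chi|S|^2$ by $-\chi|\nabla v|^2$. The remainder is
at most $C\|\chi\|_{C^2}$ times
\[
\int\Big(1+\frac{|X|}\tau+\frac{|S||X|^2}\tau+\frac{|X|^4}{\tau^2}\Big)\rho
\le C\tau^{-1/2}+C\Big(\int|S|^2\rho\Big)^{1/2}.
\]
By Lemma~\ref{lem:gauss}(b) and the Cauchy--Schwarz inequality, the integral of this over
$[t_1,t_2]$ is at most $C\sqrt{t_*-t_1}$.
\end{proof}

The weight $e^{-v^2/2}$ is admissible; it corresponds to the excluded endpoint
$a=\frac1{32}$ of \cite{CQZ1}. We shall use $\chi=(2+v^2)^{-1}$, for which
\begin{equation}\label{eq:weight}
v\chi'=-\frac{2v^2}{(2+v^2)^2},\qquad \chi+\chi''=\frac{v^4+10v^2}{(2+v^2)^3}\ge0 .
\end{equation}

\section{Concentration of the height and the angle}\label{sec:conc}

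Here $X$, $\rho$, $y$ and $v$ refer to the centre $(p,T)$. Put
\[
\fe=\frac{v^2}{(2+v^2)^2}+\tau|\nabla y|^2+|X|^2+\tau^2,\qquad
I(t)=\int\fe\,\rho\,d\mu_t .
\]
Proposition~\ref{prop:mono} with \eqref{eq:weight}, and Lemmas~\ref{lem:gauss}
and~\ref{lem:height}, give
\begin{equation}\label{eq:finite}
\int_0^TI(t)\,\frac{dt}\tau<\infty .
\end{equation}

\subsection{From dissipation to pointwise bounds}

\begin{lemma}\label{lem:weak}
Let $\varphi_0\in C_c(\R)$ be non-negative and vanish at every $\bar\theta_j$. Then
\[
\tau^{-n/2}\int\varphi_0(y)\,e^{-|X|^2/8\tau}\,d\mu_t\longrightarrow0\qquad(t\to T).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gauss}(a), the set $\{|X|>R\sqrt\tau\}$ contributes at most
$Ce^{-R^2/16}\sup\varphi_0$.

The function $\langle\cdot-p,\xi_p\rangle-z/2$ on $M$ vanishes at $p$, together with its
differential and the restriction of its Hessian to $\ker\eta$. It is therefore
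$O(|w|^3+|w||z|+z^2)$. Hence, on the part of $\{|X|\le R\sqrt\tau\}$ where
$\varphi_0(y)\ne0$, the coordinates $(\tau^{-1/2}w,\tau^{-1}z)$ stay bounded and
$y-z/4\tau\to0$ uniformly. By Section~\ref{subsec:input} the contribution of this part
tends to $0$. Now let $R\to\infty$.
\end{proof}

\begin{proposition}\label{prop:pointwise}
Let $(x_k,t_k)\in\Sigma\times[0,T)$, $\tau_k=T-t_k$ and $a_k=X(x_k,t_k)$. Suppose that
$Y_k\to\infty$, $Y_k^2\tau_k\to0$, $|a_k|^2\le Y_k\tau_k$, $|y(x_k,t_k)|\le Y_k$, and
\begin{equation}\label{eq:small}
Y_k^{7+3n/2}\,e^{|a_k|^2/4\tau_k}\,D_k\longrightarrow0,\qquad
D_k:=\int_{t_k-2Y_k^2\tau_k}^{t_k}I\,\frac{dt}\tau .
\end{equation}
Then $\fd(x_k,t_k)\to0$. In particular, no such sequence exists if $N=0$.
\end{proposition}
\begin{proof}
We drop the index from $Y$, $D$ and $a$. Fix $\eps\in(0,1)$; constants may depend on it.

\emph{The test function.} Choose a non-negative
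$\varphi_0\in C_c^\infty((-C_\theta-2,C_\theta+2))$ which vanishes at the $\bar\theta_j$
and equals $1$ at all points of $[-C_\theta-1,C_\theta+1]$ at distance at least $\eps$
from them. Choose $\zeta_0\in C_c^\infty((-2,2))$ with $\zeta_0=1$ on $[-1,1]$. Put
\[
\zeta=\zeta_0(y/Y),\qquad \varphi=\zeta^2v^2+\varphi_0(y).
\]
It suffices to prove $\varphi(x_k,t_k)\to0$, for then $\limsup\fd(x_k,t_k)\le2\eps$.

For large $k$, the function $\varphi$ is supported in $\{|y|\le2Y\}$, where $|v|\le3Y$.
The cross term $-8\zeta v\langle\nabla\zeta,\nabla v\rangle$ in $\Box(\zeta^2v^2)$ is at
most $2\zeta^2|\nabla v|^2+8v^2|\nabla\zeta|^2$. So, by Lemma~\ref{lem:height}, on this
set
\begin{align*}
\tau\Box\varphi
&\le2\zeta^2v\,\tau\Box v+\tau v^2\big(\Box\zeta^2+8|\nabla\zeta|^2\big)
+\tau\Box\varphi_0(y)\\
&\le CY(|v|+|X|+\tau)+C\tau|\nabla y|^2 .
\end{align*}
There we also have $|v|\le CY^2\fe^{1/2}$ and $|\nabla y|\le C|X|/\tau$. Consequently,
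everywhere,
\begin{equation}\label{eq:three}
\tau\Box\varphi\le C\Big(Y^2+\frac{|X|^2}\tau\Big),\qquad
\tau\Box\varphi\le C\big(Y^3\fe^{1/2}+\fe\big),\qquad
\zeta^2v^2\le CY^3\fe^{1/2}.
\end{equation}
We apply Lemma~\ref{lem:gauss}(c) with the kernel $\hat\rho$ centred at
$(F(x_k,t_k),t_k)$. Write $\sigma=t_k-t$, so that $\tau=\tau_k+\sigma$.

\emph{Small scales.} For $\sigma\le Y^{-3}\tau_k$ we have
$\int|X|^2\hat\rho\le C(|a|^2+\sigma)\le CY\tau_k$. By the first bound in
\eqref{eq:three}, these times contribute at most $C/Y$ to
$\iint(\Box\varphi)_+\hat\rho$.

\emph{Intermediate scales.} Let $Y^{-3}\tau_k\le\sigma\le2Y^2\tau_k$. The inequality
$|X|^2/\tau\le|a|^2/\tau_k+|X-a|^2/\sigma$ gives
\[
\hat\rho\le\Lambda\rho,\qquad \Lambda:=(2Y^3)^{n/2}e^{|a|^2/4\tau_k},
\]
and $Y^7\Lambda D\to0$ by \eqref{eq:small}. On this time interval
$\iint\hat\rho\,d\mu_t\,dt/\tau\le C\log(1+2Y^2)\le CY$. By the second bound in
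\eqref{eq:three} and the Cauchy--Schwarz inequality, its contribution is at most
$C(Y^7\Lambda D)^{1/2}+C\Lambda D\to0$.

\emph{The initial slice.} Choose $t_0$ with $t_k-t_0\in[Y^2\tau_k,2Y^2\tau_k]$ and
$I(t_0)\le CD$. By the third bound in \eqref{eq:three},
$\int\zeta^2v^2\hat\rho\,d\mu_{t_0}\le CY^3(\Lambda D)^{1/2}\to0$. At the time $t_0$ we
have $|a|^2\le\sigma\le\tau\le2\sigma$, so that
$\hat\rho\le C\tau^{-n/2}e^{-|X|^2/8\tau}$. Since $t_0\to T$, Lemma~\ref{lem:weak} gives
$\int\varphi_0(y)\hat\rho\,d\mu_{t_0}\to0$. Hence $\varphi(x_k,t_k)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
It suffices to apply Proposition~\ref{prop:pointwise} to an arbitrary sequence of points
$x_k$ in the boxes in question, at admissible times $t_k\to T$.

(i) By \eqref{eq:finite} we can let $Y_k\to\infty$ so slowly that $Y_k\le\tau_k^{-1/4}$
and $Y_k^{7+3n/2}\int_{T-3\sqrt{\tau_k}}^TI\,dt/\tau\to0$. Since
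$|a_k|^2/4\tau_k\le Z$, the proposition applies.

(ii) Regard $I$ as a function of $s$; it is integrable by \eqref{eq:finite}. For large
$s$ put
\[
\bar D(s)=\int_{s-\log s}^sI(s')\,ds',\qquad E=\Big\{s:\ \bar D(s)>\frac{\log s}s\Big\}.
\]
If $s-\log s\le s'\le s$, then $s\in[s',s'+\log2s']$. Fubini's theorem therefore gives
\[
\int_E\frac{ds}s\le\int^\infty\frac{\bar D(s)}{\log s}\,ds\le2\int^\infty I\,ds<\infty .
\]
Take $Y_k=\max\{4,Z\}L$, evaluated at $t_k\notin E$. For large $k$ we have
$\log(1+2Y_k^2)\le L$, so $D_k\le\bar D\le L/s$. Also
$e^{|a_k|^2/4\tau_k}\le sL^{-2n-8}$. The expression in \eqref{eq:small} is thus
$O(L^{-n/2})$.
\end{proof}

\subsection{Continuity of the angle}

\begin{lemma}\label{lem:travel}
Suppose that $\limsup_{t\to T}\tau\max_\Sigma|H|^2/L\le\gamma\le1$. Then $F_t$ converges
uniformly to a map $F_T$, and
\[
|F_{t'}-F_t|\le\big(2\sqrt\gamma+o(1)\big)\sqrt{\tau L}\qquad(t\le t'\le T).
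\]
If $F_T(x)=p$, then $|y(x,t)|\le CL$ for $t$ near $T$.
\end{lemma}
\begin{proof}
Integrate $|V|\le|H|+2C_\theta$, using $\int_t^T(L/\tau)^{1/2}\sim2\sqrt{\tau L}$. Since
$H\perp\xi$, at the point $x$ we have $|\langle V,\xi_p\rangle|\le C|X||H|+C\le CL$. Now
use $\int_t^TL\sim\tau L$.
\end{proof}

\begin{corollary}\label{cor:angle}
Suppose that $\gamma:=\limsup_{t\to T}\tau\max_\Sigma|H|^2/L<1$. For every $\eps>0$ there
is $\delta>0$ such that, for all $t<T$, the function $\theta(\cdot,t)$ oscillates by at
most $\eps$ on every connected set $U\subset\Sigma$ with
$\operatorname{diam}F_t(U)<\delta$.
\end{corollary}
\begin{proof}
Otherwise there are $\eps>0$, times $t_k$ and connected sets $U_k$ with
$\operatorname{diam}F_{t_k}(U_k)\to0$ on which the oscillation exceeds $4\eps$.
Necessarily $t_k\to T$. We may assume that $x_k\in U_k$ converge to some $x_0$. Put
$p=F_T(x_0)$, and decrease $\eps$ below $1$ and below half the least gap between the
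$\bar\theta_j$.

Fix $\gamma'\in(\gamma,1)$ and a time $t_0\notin E$ near $T$, with corresponding
$\tau_0$ and $L_0$. Let $\Omega$ be the component of
$\{|X(\cdot,t_0)|^2<4\gamma'\tau_0L_0\}$ containing $x_0$. By Theorem~\ref{thm:A}(ii),
each set $\{|\theta-\bar\theta_j|+|y-\bar\theta_j|<\eps\}$ is open and closed in $\Omega$
at the time $t_0$. By Lemma~\ref{lem:travel}, one of them contains $x_0$, and hence it
contains $\Omega$.

Lemma~\ref{lem:travel} also gives
$|X|\ge r:=(\sqrt{\gamma'}-\sqrt\gamma)\sqrt{\tau_0L_0}$ on
$\partial\Omega\times[t_0,T)$. The function $\tilde\theta=e^{-(K+2)(t-t_0)}\theta$
satisfies $\Box\tilde\theta=0$, and $\Box|X|^2\ge-C_1$. By the maximum principle,
\[
|\tilde\theta-\bar\theta_j|\le\eps+Cr^{-2}\big(|X|^2+C_1(t-t_0)\big)
\qquad\text{on }\Omega\times[t_0,T).
\]
Thus, if $t_0$ is close enough to $T$, then $\tau_0<r^2$ and
$|\theta-\bar\theta_j|\le2\eps$ on the part of $\Omega\times[t_0,T)$ where
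$|X|^2\le\tau_0$. For large $k$ the set $U_k$ meets $\Omega$, and
$|X(\cdot,t_k)|^2\le\tau_0$ on it. So it misses $\partial\Omega$ and lies in $\Omega$.
This is a contradiction.
\end{proof}

\section{The rate of curvature blow-up}\label{sec:rate}

The proof of Theorem~\ref{thm:B} has three parts. At one well-chosen time, each component
of the flow in a large ball has the area of a single sheet. These components cannot merge
inside a suitably shrinking ball. The monotonicity formula can then be applied to one of
them, so that the number of sheets plays no role.

\subsection{A single sheet}

\begin{lemma}\label{lem:sheet}
There are $\delta_0$ and $C$, depending only on $n$ and $m$, with the following property.
Let $G\colon\Sigma\to\R^m$ be an immersion of a closed $n$-manifold. Let
$0<\delta\le\delta_0$ and $0<r\le1<R$, and suppose that
\[
|A|\le\frac\delta r,\qquad
\int_{\{|G|<R+r\}}\big(|\bH|^2+|G^\perp|^2\big)\le\delta r^{n+2}.
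\]
Then every component $\Omega$ of $\{|G|<R\}\subset\Sigma$ satisfies
$\int_\Omega(4\pi)^{-n/2}e^{-|G|^2/4}\le1+C\delta$.
\end{lemma}
\begin{proof}
By the curvature bound, each $x\in\Sigma$ has a neighbourhood $U_x$ which $G$ maps
diffeomorphically onto a graph of slope at most $C\delta$ over the tangent disc of radius
$3r$ at $G(x)$.

Suppose that $x$ is a critical point of $|G|$ with $r\le|G(x)|<R$. Then the vector $G(x)$
is normal at $x$. Over the disc of radius $r/5$, its normal component has length at least
$3r/4$, and $|G-G(x)|\le r/4$. So $|G^\perp|\ge r/2$ on a subset of $\{|G|<R+r\}$ of area
at least $c(n)r^n$. This is impossible if $\delta_0$ is small.

The negative gradient flow of $|G|$ therefore retracts $\Omega$ onto
$\Omega_r=\Omega\cap\{|G|\le r\}$. Thus $\Omega_r$ is non-empty and connected. Take
$x\in\Omega_r$. Since $|G|\ge2r$ on $\partial U_x$, we have $\Omega_r\subset U_x$.

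Let $\mathcal A(a)$ be the area of $\Omega\cap\{|G|<a\}$, and $\omega_n$ the volume of
the unit $n$-ball. The graph description gives $\mathcal A(a)\le(1+C\delta)\omega_na^n$
for $a\le r$. For $r<a\le R$, the monotonicity identity \cite[\S17]{Si} for the proper
immersion of $\Omega$ into the ball reads
\[
\frac{\mathcal A(a)}{a^n}-\frac{\mathcal A(r)}{r^n}
=\int_{\Omega\cap\{r\le|G|<a\}}\frac{|G^\perp|^2}{|G|^{n+2}}
+\int_r^a\frac1{l^{n+1}}\int_{\Omega\cap\{|G|<l\}}\langle\bH,G^\perp\rangle\,dl
\ \le\ 2\delta .
\]
As $\mathcal A$ is constant for $a\ge R$, we obtain
$\mathcal A(a)\le(1+C\delta)\omega_na^n$ for all $a>0$. The layer-cake formula completes
the proof.
\end{proof}

\subsection{Components that cannot merge}

\begin{lemma}\label{lem:merge}
Let $\Sigma$ be closed, and let $f(x,u)$ be continuous on $\Sigma\times[-1,0]$ and smooth
near $\{f=0\}$. Assume that $0$ is a regular value of $f$, $f(\cdot,-1)$ and
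$f(\cdot,0)$. Assume also that $\partial_uf>0$ at every point of $\{f=0\}$ at which
$d_xf=0$ and $\operatorname{Hess}_xf$ has at most one negative eigenvalue. Then each
component of $W=\{f\le0\}$ meets $\{u=-1\}$ in a non-empty connected set.
\end{lemma}
\begin{proof}
The compact hypersurface $\mathcal Z=\{f=0\}$ meets the two ends transversally. The
critical points of $u|_{\mathcal Z}$ are its points with $d_xf=0$, and at these
$\partial_uf\ne0$. A violation of the last assumption is described by closed conditions
on the $2$-jet of $f$. So the assumption survives $C^2$-small changes of $f$ near
$\mathcal Z$. We move $W$ by a diffeomorphism $(x,u)\mapsto(x,u+\psi(x,u))$, with $\psi$
small and zero near the ends, so that $u|_{\mathcal Z}$ becomes a Morse function with
distinct critical values.

The function $u$ has no critical points on $W$ itself. Morse theory on manifolds with
boundary \cite{Br,La} then describes the sets $W\cap\{u\le c\}$ as follows. Their
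homotopy type can change only at a critical point of $u|_{\mathcal Z}$.
\begin{itemize}
\item If $\partial_uf>0$ there, then $-\partial_u$ points into $W$, and the homotopy type
does not change.
\item If $\partial_uf<0$ there, then $W$ is locally the region $\{u\ge u_0(x)\}$ above
the graph of a Morse function $u_0$. A cell is attached whose dimension is the index of
$u_0$.
\end{itemize}
In the second case
$\operatorname{Hess}u_0=|\partial_uf|^{-1}\operatorname{Hess}_xf$, so the index is at
least $2$. Attaching such cells does not change the set of components. Hence
$\pi_0(W\cap\{u=-1\})\to\pi_0(W)$ is a bijection.
\end{proof}

\subsection{The curvature bound and the rate}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $k=\min\{h,b\}$. If the theorem fails, there is a sequence of flows with the same
data, of numbers $t_*,h,b$, and of points at which
$\log|B|/(e^kb^{(n+2)/2})\to\infty$. We suppress the index, and we discard finitely many
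terms when necessary.

The hypotheses persist when $t_*$ is decreased. So we may assume that $t_*<T$ and that
$Q:=\max_{\Sigma\times[0,t_*]}|B|$ is attained at a point $(x_*,t_*)$, with
$\log Q/(e^kb^{(n+2)/2})\to\infty$. We add to $h$ and $b$ a common number tending to
infinity sufficiently slowly. Then
\[
k\to\infty,\qquad \delta:=\Big(\frac{e^kb^{(n+2)/2}}{\log Q}\Big)^{1/(n+4)}\to0 .
\]
In particular $k\le b\le\log Q$. By Lemma~\ref{lem:standard}(a), $t_*\ge c$. Put
\[
q=F(x_*,t_*),\qquad R=2\sqrt{k+n},\qquad R'=R+2/R .
\]

\emph{A good scale.} Use Lemma~\ref{lem:gauss}(b) at the centre $(q,t_*)$. The interval
$[Q^{-1},Q^{-1/2}]$ has logarithmic length $\frac12\log Q$. So it contains a number
$\eps^2$ such that
\[
\int\big(\eps^2|H|^2+\eps^{-2}|X^\perp|^2\big)\rho\,d\mu_{t_*-\eps^2}\le\frac C{\log Q}.
\]
Consider the rescaled flow
\[
G(x,\sigma)=\eps^{-1}\big(F(x,t_*-\eps^2\sigma)-q\big),\qquad 0\le\sigma\le1 .
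\]
From now on all quantities refer to $G$. Thus $V=-\partial_\sigma G$ and
$\rho=(4\pi\sigma)^{-n/2}e^{-|G|^2/4\sigma}$, and
\begin{equation}\label{eq:rescaled}
|H|^2\le h/\sigma,\qquad |B|^2\le b/\sigma,\qquad |A-B|+|\bH-H|+|V-H|\le C\eps .
\end{equation}
Note that $\eps\le Q^{-1/4}$, so $\eps R\to0$.

Let $r=\delta/(2\sqrt b)$. At $\sigma=1$ we have $|A|\le2\sqrt b=\delta/r$ and
$\int(|\bH|^2+|G^\perp|^2)\rho\le C/\log Q$. Since $k\le b$, we have $rR\le C$, and hence
$(R'+r)^2/4\le k+C$. Therefore
\[
\int_{\{|G(\cdot,1)|<R'+r\}}\big(|\bH|^2+|G^\perp|^2\big)
\le\frac{Ce^k}{\log Q}\le C\delta^2r^{n+2}\le\delta r^{n+2}.
\]
By Lemma~\ref{lem:sheet},
\begin{equation}\label{eq:one}
\int_\Omega\rho\le1+C\delta\qquad\text{at $\sigma=1$, for every component $\Omega$ of
$\{|G(\cdot,1)|<R'\}$.}
\end{equation}

\emph{The shrinking ball.} Put $u=-\sqrt\sigma\in[-1,0]$. The map $G$ is smooth in
$(x,u)$, because $t_*<T$. For $\ell\in(1/R,2/R)$ let
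\[
\varrho=R\sqrt\sigma+\ell,\qquad f=|G|-\varrho .
\]
By Sard's theorem we can choose $\ell$ so that the regularity assumptions of
Lemma~\ref{lem:merge} hold. We check its last assumption. On $\{f=0\}$, with
$\nu=G/|G|$,
\[
\partial_uf=R+2\sqrt\sigma\,\langle V,\nu\rangle .
\]
This is positive at $\sigma=0$. Let $\sigma>0$, and suppose that $d_xf=0$. Then $\nu$ is
normal, and $\operatorname{Hess}_xf$ has the eigenvalues $\varrho^{-1}+\kappa_i$, where
$\kappa_1\le\dots\le\kappa_n$ are the eigenvalues of $\langle A,\nu\rangle$. If at most
one is negative, then $\kappa_i\ge-\varrho^{-1}$ for $i\ge2$, while $\kappa_1\ge-|A|$. By
\eqref{eq:rescaled},
\[
\langle V,\nu\rangle\ge\sum_i\kappa_i-C\eps
\ge-\sqrt{b/\sigma}-\frac{n-1}\varrho-C\eps .
\]
We also have $\langle V,\nu\rangle\ge-\sqrt{h/\sigma}-C\eps$. Use the better of the two
bounds, together with $\sqrt\sigma/\varrho\le1/R$ and
$R-2\sqrt k=4n/(R+2\sqrt k)\ge2n/R$. This gives
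\[
\partial_uf\ge R-2\sqrt k-\frac{2(n-1)}R-C\eps\ge\frac2R-C\eps>0 .
\]
Let $W_*$ be the component of $\{f\le0\}$ containing $(x_*,0)$. By Lemma~\ref{lem:merge},
its slice at $\sigma=1$ is connected. As $R+\ell<R'$, this slice lies in one of the sets
$\Omega$ in \eqref{eq:one}.

\emph{Monotonicity on one component.} Fix a smooth $\zeta\colon[0,\infty)\to[0,1]$ with
$\zeta=1$ on $[0,\frac14]$ and $\zeta=0$ on $[\frac12,\infty)$. Put
$\varphi=\zeta(|G|/\varrho)$ on $W_*$ and $\varphi=0$ elsewhere. This function is smooth
for $\sigma>0$. Moreover $\Box\varphi=0$ on $\{|G|<\varrho/4\}$, and everywhere
\[
|\Box\varphi|\le C\Big(\frac{|\partial_\sigma\varrho|}\varrho+\frac\eps\varrho
+\frac1{\varrho^2}\Big)\le\frac C\sigma .
\]
Lemma~\ref{lem:gauss}(a) gives
$\int_{\{|G|\ge\varrho/4\}}\rho\le Ce^{-\varrho^2/128\sigma}$, and
$\varrho^2/\sigma\ge R^2+(R^2\sigma)^{-1}$. Hence
\[
\int_0^1\!\!\int|\Box\varphi|\rho
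\le Ce^{-R^2/128}\int_0^1e^{-1/(128R^2\sigma)}\frac{d\sigma}\sigma
\le Ce^{-R^2/128}\log R\longrightarrow0 .
\]
By \eqref{eq:one}, $\int\varphi\rho\le1+C\delta$ at $\sigma=1$. On the other hand
$\liminf_{\sigma\to0}\int\varphi\rho\ge1$, since $\varphi=1$ near $(x_*,0)$. The last
term of \eqref{eq:huisken} is now $O(\eps^2)$. Integrating \eqref{eq:huisken}, we
conclude that
\begin{equation}\label{eq:shrinker}
\int_0^1\!\!\int\varphi|S|^2\rho\longrightarrow0 .
\end{equation}

\emph{The scale of the curvature.} Put
$\hat G(x,\sigma)=Q\big(F(x,t_*-Q^{-2}\sigma)-q\big)$ for $0\le\sigma\le1$. This flow has
$|B|\le1$, with equality at $(x_*,0)$. Let $U$ be a neighbourhood of $x_*$ on which
$\hat G(\cdot,0)$ is a graph over a tangent disc of a fixed small radius. Then
$|\hat G|\le C$ on $U\times[0,1]$. At the corresponding points
$|G|\le C/(\eps Q)\le CQ^{-1/2}<\ell/4$. They form a connected set containing $(x_*,0)$,
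so they lie in $W_*$ and $\varphi=1$ there.

By Lemma~\ref{lem:standard}(b), a subsequence of the maps $\hat G$ converges smoothly in
the graph coordinates of $U$, up to $\sigma=0$. The limit $G_\infty$ is a family of
immersions with $G_\infty(0,0)=0$ and $|A|(0,0)=1$. The integral in \eqref{eq:shrinker}
is invariant under parabolic scaling, so $G_\infty^\perp=-2\sigma\bH$ for $\sigma>0$.
Letting $\sigma\to0$ gives $G_\infty^\perp=0$ at $\sigma=0$.

The graph function $\psi$ of $G_\infty(\cdot,0)$ therefore satisfies $x\cdot D\psi=\psi$.
Differentiating twice at $0$ gives $D^2\psi(0)=0$. This contradicts $|A|(0,0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Theorem~\ref{thm:B} with $t_*=T$, we have $b(t)\to\infty$. For $t$ near $T$, apply
Theorem~\ref{thm:B} with $t_*=t$, $h=h(t)$ and $b=b(t)$. By continuity its conclusion
also holds at the time $t$. With Lemma~\ref{lem:standard}(a) we get
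\[
\tfrac13\log\tfrac1\tau\le\log\max_\Sigma|B|(\cdot,t)
\le Ce^{\min\{h(t),b(t)\}}\,b(t)^{(n+2)/2}.
\]
Taking logarithms gives \eqref{eq:rate}, and both lower bounds for $b(t)$ follow. If
$\tau\max|B|^2\le\gamma L$ near $T$ for some $\gamma\in(0,1)$, then $b(t)\le\gamma L$
near $T$, because $L$ increases to infinity. This contradicts \eqref{eq:rate}.
\end{proof}

\begin{remark}[Lagrangian flows]\label{rem:lag}
This section uses only the bounds \eqref{eq:forcing}, Lemma~\ref{lem:standard}, the
identity \eqref{eq:huisken} and Lemma~\ref{lem:gauss}(a), (b). These hold with $V=H$ for
a closed Lagrangian mean curvature flow in $\C^n$, or in a compact Calabi--Yau manifold,
with a real angle satisfying $H=J\nabla\theta$ and $\Box\theta=0$. Hence
Theorems~\ref{thm:B} and~\ref{thm:C} hold for such flows, without rationality or almost
calibration.
\end{remark}

\section{Legendrian curves and optimality}\label{sec:curves}

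\subsection{The figure-eight}
Let $\gamma_t$, $0\le t<T$, be the maximal curve shortening flow of the lemniscate of
Bernoulli. Let $[-\alpha,\alpha]\times[-\beta,\beta]$ be its bounding box, and $\kappa$
its maximal curvature. We use the following results of Coiculescu and Schwartz
\cite[Theorem~1.2 and the asymptotic formulae following it]{CS}.

The curves are symmetric in both axes, have convex lobes, attain the curvature $\kappa$
at $(\pm\alpha,0)$, and shrink to the double point at the origin. As $t\to T$,
\begin{equation}\label{eq:CS}
\alpha\beta/\tau\to\pi,\qquad \alpha/(\tau\kappa)\to2 .
\end{equation}
The images of $\gamma_t$ under $\operatorname{diag}(\alpha^{-1},\beta^{-1})$ converge in
the Hausdorff sense to the union of the diagonals and the vertical sides of $[-1,1]^2$.

The part of $\gamma_t$ in the first quadrant is thus the graph of a concave function
$u(\cdot,t)\ge0$ on $[0,\alpha]$, with $u(0,t)=0$. With $a:=\beta/\alpha$, the Hausdorff
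convergence gives
\begin{equation}\label{eq:bowtie}
\frac{u(\vartheta\alpha,t)}{\vartheta\alpha}=(1+o(1))\,a\qquad
\text{for each fixed }\vartheta\in(0,1).
\end{equation}

\begin{proposition}\label{prop:eight}
$\limsup_{t\to T}\tau\kappa^2/L\le1$.
\end{proposition}
\begin{proof}
Put $R=\alpha/\sqrt\tau$, and regard $R$ and $a$ as functions of $s$. By \eqref{eq:CS},
$aR^2\to\pi$, and it suffices to show that $\limsup R^2/\log s\le4$.

If this fails, there are $\lambda>1$ and $s_k\to\infty$ with
$R(s_k)^2\ge4\lambda^4\log s_k$. Let $s_k'$ be the last value before $s_k$ at which
$R=R(s_k)/\lambda$. It exists for large $k$, and $s_k'\to\infty$. Put
$P=\lambda^{-3/2}R(s_k)$. Then $P^2\ge4\lambda\log s_k$, and $P\le\lambda^{-1/2}R$ on
$[s_k',s_k]$, with equality at $s_k'$.

On the region $\{0\le x\le P\sqrt\tau,\ s_k'\le s\le s_k\}$, concavity gives
\[
u_t=\frac{u_{xx}}{1+u_x^2}\ge u_{xx}.
\]
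By concavity and \eqref{eq:bowtie}, $u\ge a_kx$ on its initial face, where
\[
a_k=(1+o(1))\,a(s_k')=(1+o(1))\,\lambda^2a(s_k).
\]
Fix $c\in(\frac1{4\lambda},\frac14)$, and write $\varsigma=x/\sqrt\tau$. A computation
gives
\[
(\partial_x^2-\partial_t)\big(xe^{c\varsigma^2}\big)
=\frac x\tau\big(6c-c(1-4c)\varsigma^2\big)e^{c\varsigma^2}\le C_c\,\frac x\tau ,
\]
with $C_c>0$ depending only on $c$. Since $\partial_ts=1/\tau$, the function
\[
\underline u=a_kx\Big(1-e^{-cP^2}\big(e^{c\varsigma^2}+C_c(s-s_k')\big)\Big)
\]
satisfies $\underline u_t\le\underline u_{xx}$. It is at most $u$ on the initial face,
and it is non-positive on the two sides. Hence $\underline u\le u$ in the region.

Evaluate at $s=s_k$ and $\varsigma=P/2$, that is, at $x=\frac12\lambda^{-3/2}\alpha$:
\[
\frac ux\ge a_k\big(1-e^{-3cP^2/4}-C_cs_k^{1-4c\lambda}\big)=(1+o(1))\,\lambda^2a(s_k).
\]
This contradicts \eqref{eq:bowtie}.
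\end{proof}

\subsection{The Legendrian lift}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We use the compact Heisenberg quotient of \cite[Example~2.2]{CQZ1}. On $\R^{2n+1}$ take
\[
\eta=\tfrac12dz-\tfrac14\sum_j(y_j\,dx_j-x_j\,dy_j),\qquad \xi=2\partial_z,\qquad
g=\tfrac14\sum_j(dx_j^2+dy_j^2)+\eta\otimes\eta .
\]
Let $M$ be the quotient by the maps
\[
(x,y,z)\mapsto\big(x+x',\ y+y',\ z+z'+\tfrac12(y'\cdot x-x'\cdot y)\big),\qquad
x',y'\in\mathbb Z^n,\quad z'\in\tfrac12\mathbb Z .
\]
It is a compact $\eta$-Einstein Sasakian manifold with $K=-2$.

Define $F_t$ on $S^1\times\R^{n-1}$ as follows. Let $(x_1,y_1)=2\gamma_t$, let
$x_2,\dots,x_n$ be the coordinates of $\R^{n-1}$, and let $y_2=\dots=y_n=0$. Let $z$ be a
primitive of $\frac12(y_1dx_1-x_1dy_1)$ on $S^1$; it exists because $\gamma_t$ has zero
signed area. Then $F_t$ descends to a Legendrian immersion of the $n$-torus into $M$. Its
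projection is the product of $\gamma_t$ with a flat factor. So the horizontal part of
$\partial_tF$ is $H$, and $|H|=|B|$ is the absolute curvature of $\gamma_t$.

The curve has rotation number zero. Hence its tangent angle, with the appropriate sign,
is a real function $\theta$ with $H=\Phi\nabla\theta$ and $\Box\theta=0$.
Differentiating $F_t^*\eta=0$ in time gives
\[
0=d\big(\eta(\partial_tF)\big)+d\eta(H,\cdot)=d\big(\eta(\partial_tF)+2\theta\big).
\]
After adding a function of $t$ to $z$, we therefore have $\eta(\partial_tF)=-2\theta$.
Thus \eqref{eq:flow} holds. The curvature is unbounded, so Proposition~\ref{prop:eight}
and Theorem~\ref{thm:C} give (a).

For (b), apply Lemma~\ref{lem:travel} with $\gamma=1$. The length of the circle
$S^1\times\{0\}$ tends to zero, so $F_T$ maps it to a single point $p$. By the same
lemma there is $Z$ such that, for every $\eps>0$, the circle lies in
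$P_t((1+\eps)L,ZL)$ for all $t$ near $T$. On this circle the values of $\theta$ fill an
interval of length at least $\pi$. They cannot all approach the finite set
$\{\bar\theta_j\}$, which proves (b).
\end{proof}

The same circle shows that Corollary~\ref{cor:angle} fails for $\gamma=1$.

\section*{Use of artificial intelligence}
This paper was written by Claude (Anthropic).

\begin{thebibliography}{CQZ3}

\bibitem[AV]{AV} S.~B. Angenent and J.~J.~L. Vel\'azquez, \emph{Asymptotic shape of cusp
singularities in curve shortening}, Duke Math. J. \textbf{77} (1995), 71--110.

\bibitem[Br]{Br} D.~Braess, \emph{Morse-Theorie f\"ur berandete Mannigfaltigkeiten},
Math. Ann. \textbf{208} (1974), 133--148.

\bibitem[CQZ1]{CQZ1} S.-C. Chang, H.~Qiu and L.~Zhang, \emph{Height-localised
monotonicity and tangent structures for Legendrian mean curvature flow in Sasakian
manifolds}, arXiv:2611.39447.

\bibitem[CQZ2]{CQZ2} S.-C. Chang, H.~Qiu and L.~Zhang, \emph{Local regularity and the
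first singular time of Legendrian mean curvature flow}, arXiv:2611.39451.

\bibitem[CQZ3]{CQZ3} S.-C. Chang, H.~Qiu and L.~Zhang, \emph{Two-plane tangent flows and
angle concentration for Legendrian and Lagrangian mean curvature flow},
arXiv:2612.01630.

\bibitem[CHN]{CHN} J.~Cheeger, R.~Haslhofer and A.~Naber, \emph{Quantitative
stratification and the regularity of mean curvature flow}, Geom. Funct. Anal.
\textbf{23} (2013), 828--847.

\bibitem[CL]{CL} J.~Chen and J.~Li, \emph{Singularity of mean curvature flow of
Lagrangian submanifolds}, Invent. Math. \textbf{156} (2004), 25--51.

\bibitem[CS]{CS} M.~P. Coiculescu and R.~E. Schwartz, \emph{The affine shape of a
figure-eight under the curve shortening flow}, J. Differential Geom. \textbf{127}
(2024); arXiv:2106.09213.

\bibitem[DHW]{DHW} G.~Drugan, W.~He and M.~W. Warren, \emph{Legendrian curve shortening
flow in $\R^3$}, arXiv:1508.01186.

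\bibitem[Hu]{Hu} G.~Huisken, \emph{Asymptotic behavior for singularities of the mean
curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem[La]{La} F.~Laudenbach, \emph{A Morse complex on manifolds with boundary}, Geom.
Dedicata \textbf{153} (2011), 47--57.

\bibitem[LO]{LO} J.~D. Lotay and G.~Oliveira, \emph{The mean curvature blows up at
nondegenerate neck pinch singularities of Lagrangian mean curvature flow},
arXiv:2609.31343.

\bibitem[Ne1]{Ne1} A.~Neves, \emph{Singularities of Lagrangian mean curvature flow:
zero-Maslov class case}, Invent. Math. \textbf{168} (2007), 449--484.

\bibitem[Ne2]{Ne2} A.~Neves, \emph{Recent progress on singularities of Lagrangian mean
curvature flow}, Surveys in geometric analysis and relativity, Int. Press, 2011.

\bibitem[Pe]{Pe} I.~Petrovsky, \emph{Zur ersten Randwertaufgabe der
W\"armeleitungsgleichung}, Compositio Math. \textbf{1} (1935), 383--419.

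\bibitem[Si]{Si} L.~Simon, \emph{Lectures on geometric measure theory}, Australian
National University, 1983.

\bibitem[Sm1]{Sm1} K.~Smoczyk, \emph{Closed Legendre geodesics in Sasaki manifolds}, New
York J. Math. \textbf{9} (2003), 23--47.

\bibitem[Sm2]{Sm2} K.~Smoczyk, \emph{Mean curvature flow in higher codimension:
introduction and survey}, Global differential geometry, Springer, 2012, 231--274.

\bibitem[SS]{SS} M.~Stolarski and W.-B. Su, \emph{Finite-time singularities of Lagrangian
mean curvature flow with quantitatively precise dynamics}, arXiv:2607.03152.

\bibitem[Ta]{Ta} T.~Tao, \emph{Quantitative bounds for critically bounded solutions to
the Navier--Stokes equations}, arXiv:1908.04958.

\bibitem[Wa]{Wa} M.-T. Wang, \emph{Mean curvature flow of surfaces in Einstein
four-manifolds}, J. Differential Geom. \textbf{57} (2001), 301--338.

\bibitem[Wh1]{Wh1} B.~White, \emph{The topology of hypersurfaces moving by mean
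curvature}, Comm. Anal. Geom. \textbf{3} (1995), 317--333.

\bibitem[Wh2]{Wh2} B.~White, \emph{A local regularity theorem for mean curvature flow},
Ann. of Math. (2) \textbf{161} (2005), 1487--1519.

\end{thebibliography}

\end{document}
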